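\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ln}{\mathbb{L}_3}

\begin{document}

\title{The universal representation groups of slim dense near polygons and Lie incidence geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the universal representation group of a slim dense near octagon is infinite, with exactly three exceptions, and that it is infinite for all the standard slim dense near polygons of larger diameter, including the dual polar spaces. For a large class of Lie incidence geometries with three points per line we determine this group: it is the unipotent radical of a parabolic subgroup of a Kac--Moody group over $\F_2$. For the long root geometry of $E_8(2)$, for instance, it is the kernel of $E_8(\F_2[t]) \to E_8(\F_2)$.
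\end{abstract}

\medskip \noindent {\small \textbf{Keywords:} near polygon, non-abelian representation, universal representation group, Kac--Moody group\\ \textbf{MSC2020:} 05B25, 51E24, 20G44}

\section{Introduction} \label{sec1}

Let $\cS$ be a partial linear space which is {\em slim}, meaning that each line has three points. For distinct collinear points we write $x \sim y$, and $x*y$ is the third point of their line. Distance in the collinearity graph is denoted by $d(x,y)$. The points at distance $i$ from $x$ form the set $\Gamma_i(x)$, and $x^\perp = \{x\} \cup \Gamma_1(x)$.

A {\em representation} of $\cS$ \cite{IPS,I} assigns generating involutions of a group to the points, so that each line gives the three involutions of a four-group. Every such group is a quotient of the {\em universal representation group}
$$R(\cS) = \langle\, r_x \mid r_x^2=1, \ r_xr_y=r_{x*y} \text{ whenever } x \sim y \,\rangle .$$
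Its abelianization $V(\cS)$ is the universal embedding module. The basic problems are to decide whether $R(\cS)$ is finite, and to identify it.

The space $\cS$ is a {\em near polygon} if, given a point and a line, exactly one point of the line is nearest to the point. A slim near polygon is {\em dense} if points at distance 2 always have more than one common neighbour. Our near polygons are finite, and those of diameter 3 and 4 are called near hexagons and near octagons. The basic slim dense near polygons are the line $\Ln$, the dual polar spaces $DW(2n-1,2)$ and $DH(2n-1,4)$, the families $\mathbb{G}_n$, $\mathbb{H}_n$, $\mathbb{I}_n$, and the near hexagons $\E_1$, $\E_2$, $\E_3$ on 729, 759 and 567 points. Let $\cK$ be the class obtained from these by repeatedly forming direct products $\times$ and glued near polygons $\otimes$ (see Section \ref{sec2}). It contains all the examples described in \cite[Chapter 6]{DB}, and all slim dense near polygons of diameter at most 4 \cite{BCHW,DV}.

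Sahoo and Sastry \cite{SS} proved that $R(\cS)$ is finite for every slim dense near hexagon. De Bruyn, Sahoo and Sastry \cite{DSS} then represented $Q(5,2) \times \Ln$ and $Q(5,2) \otimes Q(5,2)$ in the extra-special groups $2^{1+12}_+$ and $2^{1+18}_-$. In larger diameter, Patra and Sahoo \cite{PS} represented $DW(2n-1,2)$ and $\mathbb{I}_n$ in extra-special groups, and De Bruyn and Sahoo \cite{DS} extended the theory of \cite{SS} to the so-called polarized representations. These results concern special quotients of $R(\cS)$ and leave open whether $R(\cS)$ itself is finite. Our first theorem answers this question.

\begin{theorem} \label{theo1.1}
$(1)$ The universal representation group of a slim dense near octagon is finite if and only if the near octagon is $\E_1 \times \Ln$, $\E_2 \times \Ln$ or $\E_1 \otimes Q(5,2)$.

$(2)$ If $\cS \in \cK$ has diameter at least $5$, then $R(\cS)$ is infinite.

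\noindent In particular, $R(DW(2n-1,2))$ and $R(DH(2n-1,4))$ are finite if and only if $n \leq 3$.
\end{theorem}

Our second theorem identifies the group. Let $\Delta$ be a direct product of buildings of groups $A_n(2)$, $D_n(2)$, $E_n(2)$ and ${}^2D_n(2)$, with Coxeter diagram $\Pi$ on the node set $I$. Panels have three chambers, except for the short end node of a component ${}^2D_n(2)$, where they have five. Let $J \subseteq I$ meet every component and contain no short node. The {\em Lie incidence geometry} $\cG = \Delta_J$ has the residues of type $I \setminus J$ as points. Its lines are the sets of points meeting a panel whose type lies in $J$. So $\cG$ is slim.

Form a diagram $\widehat\Pi$ by joining a new node $0$ to every node of $J$ with a simple bond. Let $G$ be the simply connected Kac--Moody group over $\F_2$ of type $\widehat\Pi$. It is split if there is no component ${}^2D_n(2)$. Otherwise it is the quasi-split group obtained by Steinberg twisting from a simply laced group over $\F_4$, see \cite{R}. Let $N$ be the unipotent radical of its standard parabolic subgroup of type $I$.

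\begin{theorem} \label{theo1.2}
$(1)$ There is a natural epimorphism $R(\cG) \to N$. The group $R(\cG)$ is finite if and only if $\widehat\Pi$ is spherical.

$(2)$ Suppose that every node of $\widehat\Pi$ has at most three neighbours, and that every four nodes span a spherical diagram. Then $R(\cG) \cong N$.
\end{theorem}

Part (2) applies to the Grassmannians of all binary projective spaces, to all half-spin geometries, and to the geometries of type $E_{n,k}$ with $k$ not the branch node. It applies to the near polygons which are products of at most three factors $\Ln$ or $Q(5,2)$. For $Q(5,2) \times \Ln$, the group $N$ is the radical $2^{1+12}_+$ in $\Omega^-_{10}(2)$, which is the group of \cite{DSS}. For $Q(5,2) \times Q(5,2)$, it is an infinite subgroup of an affine Kac--Moody group. The untwisted affine diagrams give the following.

\begin{corollary} \label{cor1.3}
Let $\mathbf{G}$ be the simply connected Chevalley group scheme of type $A_n$ $(n \geq 4)$, $D_n$ $(n \geq 5)$, $E_6$, $E_7$ or $E_8$. The universal representation group of the long root geometry of $\mathbf{G}(\F_2)$ is the kernel of the map $\mathbf{G}(\F_2[t]) \to \mathbf{G}(\F_2)$ given by $t \mapsto 0$.
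\end{corollary}

The idea of representing a geometry in a unipotent radical, when $\widehat\Pi$ is spherical, is due to Pasini \cite{P1,P2}, who proved universality in a number of such cases. Presentations of unipotent groups as amalgams of rank 2 subgroups go back to Tits \cite{T} and to Abramenko and M\"uhlherr \cite{AM}; see \cite{C} for recent work. Our induction over the Weyl group follows the same pattern. Those presentations, however, exclude the field $\F_2$, and they fail over it. The new point in Section \ref{sec6} is the treatment of the extra relations which come from subdiagrams of type $D_4$.

\bigskip \noindent We prove Theorem \ref{theo1.1} in Sections \ref{sec2}--\ref{sec5}, and Theorem \ref{theo1.2} in Sections \ref{sec6} and \ref{sec7}.

\bigskip \noindent \textbf{Remark.} Theorem \ref{theo1.1}(2) is proved here only for the class $\cK$. We do not identify the infinite groups $R(DW(2n-1,2))$ and $R(DH(2n-1,4))$, nor $R(\cG)$ when the hypothesis of Theorem \ref{theo1.2}(2) fails.

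\section{Glueing and commutators} \label{sec2}

Let $\cS$ be a slim dense near polygon of diameter $d$. Points at distance $d$ are called {\em opposite}. The following facts are standard, see \cite{BW} and \cite[Chapters 1 and 2]{DB}.

(N1) Two points at distance $\delta$ lie in a unique convex subspace of diameter $\delta$, which is again a dense near polygon. It is called a {\em quad} if $\delta=2$ and a {\em hex} if $\delta = 3$. A quad is a $(3 \times 3)$-grid, $W(2)$ or $Q(5,2)$. So two points at distance 2 lie in a subgrid.

(N2) The set $\Gamma_d(x)$ is connected and generates $\cS$ as a subspace. Two collinear points have a common opposite.

(N3) A proper convex subspace $F$ is {\em big} if every $x \notin F$ has a neighbour $\pi(x)$ in $F$. Then $d(x,y) = 1+d(\pi(x),y)$ for all $y \in F$. The map $\pi$ is onto $F$. It maps lines disjoint from $F$ onto lines, and big convex subspaces disjoint from $F$ isomorphically onto $F$. A hex which meets $F$ either lies in $F$ or meets it in a quad.

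\medskip A {\em shift} of $\cS$ is an automorphism of order 3 all of whose orbits are lines. These lines form a spread of symmetry. Let $\sigma_i$ be a shift of $\cS_i$, where $\cS_i$ has diameter $d_i \geq 2$ ($i=1,2$). The {\em glued near polygon} $\cS_1 \otimes \cS_2$ is the quotient of $\cS_1 \times \cS_2$ by $\langle (\sigma_1,\sigma_2) \rangle$. It is slim and dense, of diameter $d_1+d_2-1$. It is partitioned into convex copies of $\cS_1$, and also into convex copies of $\cS_2$. The copies of $\cS_1$ in $\cS_1 \times \Ln$ and in $\cS_1 \otimes Q(5,2)$ are big. Glueing with a grid gives $\cS_1 \times \Ln$, the quad $W(2)$ has no shift, and all shifts of $Q(5,2)$ are conjugate. We need two further results.

(N4) \cite{DB2} Every shift of $\cS_1 \times \cS_2$ or $\cS_1 \otimes \cS_2$ is induced by a shift of one factor $\cS_i$ and the identity of the other. In the glued case this shift commutes with $\sigma_i$.

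(N5) \cite{BCHW,DV} The slim dense near hexagons are the three products of a quad with $\Ln$, and
$$\mathbb{H}_3, \ DW(5,2), \ \mathbb{G}_3, \ \E_3, \ DH(5,4), \ Q(5,2) \otimes Q(5,2), \ \E_1, \ \E_2 .$$
There are 24 slim dense near octagons. They are the products of a near hexagon with $\Ln$, the products of two quads, $DW(7,2)$, $DH(7,4)$, $\mathbb{G}_4$, $\mathbb{H}_4$, $\mathbb{I}_4$, one near octagon $X \otimes Q(5,2)$ for each $X \in \{\E_1, \mathbb{G}_3, DH(5,4)\}$, and two for $X = Q(5,2) \otimes Q(5,2)$.

\medskip We put $g^h = h^{-1}gh$ and $[g,h] = g^{-1}g^h$. The first lemma is essentially in \cite{SS}.

\begin{lemma} \label{lem2.1}
$(i)$ If $d(x,y) \leq 2$, then $r_x$ and $r_y$ commute.

$(ii)$ Let $F$ be a convex subspace of diameter $\delta \geq 3$. Consider a quotient of $R(\cS)$ in which $r_x$ and $r_y$ commute whenever $x,y \in F$ and $d(x,y) < \delta$. Then $[r_x,r_y]$ has the same value $\lambda_F$ for all $x,y \in F$ at distance $\delta$. Moreover $\lambda_F^2=1$, and $\lambda_F$ is central in $\langle r_x : x \in F \rangle$. This group is therefore finite.
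\end{lemma}
\begin{proof}
$(i)$ If a grid has rows $a,b,ab$ and $c,e,ce$, then its last point gives $(ab)(ce)=(ac)(be)$. So $bc=cb$.

$(ii)$ Let $y \sim y'$ be points of $F$ at distance $\delta$ from $x \in F$. Then $r_{y*y'}$ commutes with $r_x$ and $r_y$, so $[r_x,r_y]=[r_x,r_{y'}]$. By (N2), all these commutators have one value $\lambda_F$. Interchanging $x$ and $y$ gives $\lambda_F=\lambda_F^{-1}$. Each $r_x$ with $x \in F$ inverts $\lambda_F = (r_xr_y)^2$, and hence centralizes it.
\end{proof}

In particular, each hex $F$ defines an element $\lambda_F$ of $R(\cS)$. A {\em morphism} of slim spaces is a map on points which sends every line onto a line. A surjective morphism induces an epimorphism of universal representation groups.

\begin{lemma} \label{lem2.2}
If $F$ is big in $\cS$, then $R(F)$ is a quotient of $R(\cS)$.
\end{lemma}
\begin{proof}
Map $r_x$ to $1$ if $x \in F$ and to $r_{\pi(x)}$ otherwise. By (N3), this respects the relations and is surjective.
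\end{proof}

\section{Representations over $\F_4[t]$} \label{sec3}

Throughout, $\F_4 = \{0,1,\omega,\omega^2\}$.

\begin{lemma} \label{lem3.1}
Let $T_x$, for $x$ a point of $\cS$, be endomorphisms of a vector space over $\F_2$ or $\F_4$. Suppose that $T_x+T_y=T_{x*y}$ whenever $x \sim y$, and that $T_xT_y=0$ whenever $y \in x^\perp$. If some product $T_xT_y$ is not nilpotent, then $R(\cS)$ is infinite.
\end{lemma}
\begin{proof}
The map $r_x \mapsto 1+tT_x$ respects the relations of $R(\cS)$. The linear span of its image contains the elements $t^{2m}(T_xT_y)^m$, $m \geq 1$, which are linearly independent.
\end{proof}

\begin{proposition} \label{prop3.2}
Let $\cS_1$ and $\cS_2$ be slim dense near polygons of diameters $d_1$ and $d_2$. If $d_1,d_2 \geq 2$, then $R(\cS_1 \times \cS_2)$ is infinite. If $d_1,d_2 \geq 3$, then $R(\cS_1 \otimes \cS_2)$ is infinite for every glueing.
\end{proposition}
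\begin{proof}
Write $V_i = V(\cS_i)$ additively, and denote the vector of a point by the same letter as the point. A line has either no or two points opposite a given point. So $V_i$ carries a symmetric bilinear form with $(x,y)=1$ if and only if $x$ and $y$ are opposite. In the product case put $h(u,v)=(u,v)$.

In the glued case, $1+\sigma_i+\sigma_i^2=0$ on $V_i$. So $V_i$ is an $\F_4$-space on which $\sigma_i$ acts as $\omega$. Put
$$h(u,v) = (u,v)+\omega^2(\sigma_iu,v)+\omega(\sigma_i^2u,v).$$
This form is linear in $u$ and conjugate linear in $v$.

In both cases the hypothesis on $d_i$ gives $h(x,y)=0$ for $y \in x^\perp$, while $h(x,y) \neq 0$ for opposite points. For $x=(x_1,x_2)$, define $T_x$ on $V_1 \oplus V_2$ by
$$T_x(v_1+v_2) = h(v_2,x_2)\,x_1+h(v_1,x_1)\,x_2 .$$
In the glued case this is unchanged when $x$ is replaced by $(\sigma_1x_1,\sigma_2x_2)$. It is additive on lines. We have $T_xT_y(v_1) = h(v_1,y_1)h(y_2,x_2)\,x_1$, and symmetrically on $V_2$. So $T_xT_y=0$ for $y \in x^\perp$. If $x_i$ is opposite $y_i$ for both $i$, then $x_1$ is an eigenvector of $T_xT_y$ with nonzero eigenvalue. Now apply Lemma \ref{lem3.1}.
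\end{proof}

The points of $DH(2n-1,4)$ are the {\em generators}, that is, the totally isotropic $n$-subspaces, of a Hermitian space $V=\F_4^{2n}$. We call a morphism into $DH(2n-1,4)$ {\em wide} if its image contains two opposite points.

\begin{proposition} \label{prop3.3}
If $\cS$ has a wide morphism into $DH(2n-1,4)$ with $n \geq 4$, then $R(\cS)$ is infinite.
\end{proposition}
\begin{proof}
By the Grassmann embedding \cite{Co,DB3}, there are vectors $g_X$ spanning $\bigwedge^nX$, one for each generator $X$, whose sum over every line is zero. Identify $\bigwedge^{n+2}V$ with $\bigwedge^{n-2}V^*$, and let $X^\circ \leq V^*$ be the annihilator of $X$. Define $T_X$ on $\bigwedge^2V \oplus \bigwedge^{n-2}V^*$ as exterior multiplication by $g_X$ on the first summand and contraction with $g_X$ on the second. Then $T_X$ is additive on lines, and its two parts factor as
$$\textstyle \bigwedge^2V \to \bigwedge^2(V/X) \cong \bigwedge^{n-2}X^\circ, \qquad \bigwedge^{n-2}V^* \to \bigwedge^{n-2}X^* \cong \bigwedge^2X .$$
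If $Y \in X^\perp$, the maps $Y \to V/X$ and $Y^\circ \to X^*$ have rank at most 1. Since $n-2 \geq 2$, this gives $T_XT_Y=0$. If $X \cap Y=0$, the maps $X \to V/Y$ and $Y^\circ \to X^*$ are bijective. Then $T_XT_Y$ maps $\bigwedge^2X$ onto itself. Pull the operators back to $\cS$ and apply Lemma \ref{lem3.1}.
\end{proof}

A {\em reflection} of $V$ multiplies a non-isotropic vector $e$, its centre, by $\omega$ or $\omega^2$, and fixes $e^\perp$ pointwise. It induces a shift of $DH(2n-1,4)$. Every shift of $Q(5,2) = DH(3,4)$ arises in this way.

\begin{lemma} \label{lem3.4}
Let $\varphi: \cS \to DH(2n-1,4)$ be a wide morphism. Then $\cS \times \Ln$ has a wide morphism into $DH(2n+1,4)$. So has $\cS \otimes Q(5,2)$, if the glueing shift $\sigma$ of $\cS$ satisfies $\varphi\sigma=\rho\varphi$ for some reflection $\rho$.
\end{lemma}
\begin{proof}
For the product, add a hyperbolic plane to $V$ and map $(x,p)$ to $\varphi(x) \oplus p$, where $p$ runs over the three isotropic points of the plane.

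For the glueing, write $V=V' \perp \langle e \rangle$, where $e$ is the centre of $\rho$. Take $Q(5,2)$ in $V'' \perp \langle e' \rangle$, with glueing shift the reflection with centre $e'$ and the same eigenvalue. Generators of the two spaces have the form $A = (A \cap V')+\langle a+e \rangle$ and $B = (B \cap V'')+\langle b+e' \rangle$, with $a \in V'$ and $b \in V''$ of norm 1. Put
$$\Phi(A,B) = (A \cap V')+(B \cap V'')+\langle a+b \rangle .$$
This is a generator of $V' \perp V''$. It is unchanged when both reflections are applied. For fixed $B$, the map $A \mapsto \Phi(A,B)$ is an isomorphism onto the big subspace $F$ of generators containing $B \cap V''$. For fixed $A$, we similarly get an isomorphism onto a quad. So $(x,B) \mapsto \Phi(\varphi(x),B)$ is a morphism defined on $\cS \otimes Q(5,2)$.

Let $A,A'$ be opposite points in the image of $\varphi$, and choose $B' \sim B$ with $B' \cap V'' \neq B \cap V''$. Then $\Phi(A',B')$ is a neighbour of $\Phi(A',B)$ outside $F$. By (N3) it is opposite $\Phi(A,B)$.
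\end{proof}

One near octagon needs a separate construction. Let $Y=\F_4^3$ carry a Hermitian form $h$. The 27 nonzero isotropic vectors, with the triples of sum zero as lines, form $Q(5,2)$, and multiplication by $\omega$ is a shift. Glue three copies along this one shift. The resulting near octagon $\mathcal{T}$ has as points the tensors $w_1 \otimes w_2 \otimes w_3$ of nonzero isotropic vectors. Its lines arise by varying one factor along a line.

\begin{proposition} \label{prop3.5}
The group $R(\mathcal{T})$ is infinite.
\end{proposition}
\begin{proof}
In the root system $E_6$, the roots outside a subsystem $3A_2$ are the weights $\pm(\varepsilon_a,\varepsilon_b,\varepsilon_c)$ of $Y^{\otimes 3}$ and $(Y^*)^{\otimes 3}$, where $(\varepsilon_a,\varepsilon_b)=\delta_{ab}-\frac13$. A nonzero decomposable tensor $u$ in either module is conjugate under $SL(Y)^3$ to a root vector. So it determines a root element $\exp(tu)$ of $E_6(\F_4[t])$. For $w \in Y$ put $\bar w = h(\cdot,w) \in Y^*$. For a point $u=w_1 \otimes w_2 \otimes w_3$ put $\bar u = \bar w_1 \otimes \bar w_2 \otimes \bar w_3$ and
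$$\psi(u) = \exp(tu)\exp(t\bar u).$$

Fix $w_2$ and $w_3$. Since $\bar w_i(w_i)=0$, we can choose bases in which $w_2,w_3$ have weight $\varepsilon_1$ and $\bar w_2,\bar w_3$ have weight $-\varepsilon_3$. The six roots $(\varepsilon_a,\varepsilon_1,\varepsilon_1)$ and $-(\varepsilon_b,\varepsilon_3,\varepsilon_3)$ have non-negative inner products. Their root groups thus generate an elementary abelian group, in which $\psi(u)$ depends additively on $w_1$. The same holds for the other two factors. So $\psi$ defines a homomorphism on $R(\mathcal{T})$.

Take isotropic $w,w'$ with $h(w,w') \neq 0$, and put $u=w^{\otimes 3}$, $u'=w'^{\otimes 3}$. In a suitable basis, $u,\bar u,u',\bar u'$ are root vectors for $\gamma,\delta,-\delta,-\gamma$, where $\gamma=(\varepsilon_1,\varepsilon_1,\varepsilon_1)$ and $\delta=-(\varepsilon_3,\varepsilon_3,\varepsilon_3)$. As $(\gamma,\delta)=1$, these roots lie in a subsystem $A_2$. In the corresponding $SL_3$ we have
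$$\psi(u)=1+t(aE_{12}+bE_{13}), \qquad \psi(u')=1+t(cE_{21}+eE_{31}),$$
with $a,b,c,e \in \F_4^*$. Replacing $u'$ by $\omega u'$ changes $(c,e)$ into $(\omega^2c,\omega e)$, so we may assume $ac+be \neq 0$. Then $\psi(u)\psi(u')$ has non-constant trace, and hence infinite order.
\end{proof}

\begin{proposition} \label{prop3.6}
If $\cS$ is a slim dense near octagon other than $\E_1 \times \Ln$, $\E_2 \times \Ln$ and $\E_1 \otimes Q(5,2)$, then $R(\cS)$ is infinite.
\end{proposition}
\begin{proof}
We go through (N5). Products of two quads are covered by Proposition \ref{prop3.2}. The near polygons $DW(2n-1,2)$, $\mathbb{G}_n$, $\mathbb{H}_n$ and $\mathbb{I}_n$ are isometrically embedded in $DH(2n-1,4)$ \cite[Chapter 6]{DB}. For $n=4$, Proposition \ref{prop3.3} applies to them and to $DH(7,4)$.

The near hexagon $\E_3$ is a hyperplane of $DH(5,4)$ \cite{PaS}. It contains opposite points, as only 379 points of $DH(5,4)$ are not opposite a given one. Lemma \ref{lem3.4} gives a wide morphism $\Phi$ of $Q(5,2) \otimes Q(5,2)$ into $DH(5,4)$. So the six near hexagons $X$ displayed in (N5) before $\E_1$ all have wide morphisms into $DH(5,4)$. By Lemma \ref{lem3.4} and Proposition \ref{prop3.3}, $R(X \times \Ln)$ is infinite.

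The same two results apply to $DH(5,4) \otimes Q(5,2)$ and $\mathbb{G}_3 \otimes Q(5,2)$. Indeed, $\mathbb{G}_3$ consists of the generators containing three points of weight 2 with respect to an orthonormal basis, so it is invariant under the reflection in a basis vector.

Finally, consider a shift of $Q(5,2) \otimes Q(5,2)$. By (N4) it comes from a reflection $\rho$ of one factor, say the first, which commutes with the glueing reflection. If the two have the same centre, we obtain $\mathcal{T}$. Otherwise the centre of $\rho$ lies in $V'$, and $\Phi$ intertwines the shift with a reflection of $V' \perp V''$. Then Lemma \ref{lem3.4} applies again.
\end{proof}

\section{The near octagons $\E_1 \times \Ln$, $\E_2 \times \Ln$ and $\E_1 \otimes Q(5,2)$} \label{sec4}

Let $C$ be the self-dual ternary Golay code. The points of $\E_1$ are the elements of $\F_3^{12}/C$. Its lines and quads are the cosets of the subgroups $\langle e_i \rangle$ and $\langle e_i,e_j \rangle$. The words of $C$ are the linear forms on $\F_3^{12}/C$. We call the 24 words of weight 12 {\em full}. They are the rows of a Hadamard matrix and their negatives, and we may assume that the first row and column of this matrix are all 1. Two full words $\chi \neq \pm\psi$ agree in exactly six positions. On any three positions, each sign pattern occurs in three full words. A function $\E_1 \to \F_4$ has sum zero on all lines if and only if it is a linear combination of the characters $p \mapsto \omega^{\chi(p)}$ with $\chi$ full.

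The points of $\E_2$ are the octads of the binary Golay code, and its lines are the triples of disjoint octads. Two octads are opposite when they share two elements.

\begin{lemma} \label{lem4.1}
Let $E$ be $\E_1$ or $\E_2$, and let $z$ be a point of $E$. In $R(E)$, the element $\lambda_E$ lies in $\langle r_x : x \in z^\perp \rangle$.
\end{lemma}
\begin{proof}
Let $E=\E_1$. We may take $z=0$. Put $g=r_{e_1}r_{e_2} \cdots r_{e_{12}}$. In a full word each sign occurs an even number of times, so $\sum_i \omega^{\chi_i}=0$. Hence $g$ vanishes in $V(E)$, and $g \in \{1,\lambda_E\}$ by Lemma \ref{lem2.1}. It suffices to show that $g \neq 1$.

Take a central product of twelve quaternion groups $Q_8$, one for each row $\chi$ of the Hadamard matrix. Put $q(0)=\mathbf{i}$, $q(1)=\mathbf{j}$, $q(-1)=\mathbf{k}$, and let $\rho(p)$ have component $q(\chi(p))$ in the factor $\chi$. Then $\rho(p)^2=(-1)^{12}=1$. The factor $\chi$ contributes to $\rho(p)\rho(p+e_i)\rho(p+2e_i)$ the value $\mathbf{ijk}=-1$ if $\chi_i=1$, and $\mathbf{ikj}=1$ otherwise. Each column has an even number of entries 1, so $\rho$ defines a homomorphism on $R(E)$.

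The factor $\chi$ contributes to $\rho(g)$ a product of an even number of $\mathbf{j}$'s and an even number of $\mathbf{k}$'s, twelve in all. Its value is $(-1)^m$, where $m$ counts the pairs $i<i'$ with $\chi_i=-1$ and $\chi_{i'}=1$. A pair with $i=1$ is counted in no row, and each of the other 55 pairs in three rows. So $\rho(g)=(-1)^{165}=-1$.

Now let $E=\E_2$. Let $C_1$ and $C_2$ be the binary codes on $\mathbb{Z}_7 \cup \{\infty\}$ spanned by the whole set and the translates of $\{\infty,1,2,4\}$ and $\{\infty,3,5,6\}$, respectively. In Turyn's construction, the Golay code consists of the triples $(u_1|u_2|u_3)$ with $u_i+u_j \in C_1$ for all $i,j$ and $u_1+u_2+u_3 \in C_2$. It contains the octads
$$A_0=(\infty2\,|\,1256\,|\,06), \quad B_0=(05\,|\,\infty4\,|\,2345), \quad D_0=(1346\,|\,03\,|\,\infty1)$$
and their translates $A_y,B_y,D_y$, $y \in \mathbb{Z}_7$. Both $\{A_y,B_y,D_y\}$ and $\{A_{y+3},B_{y+2},D_y\}$ are lines. So the generators $a_y$ and $b_y$ belonging to $A_y$ and $B_y$ satisfy $b_{y+2}=a_{y+3}a_yb_y$. Seven applications of this give
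$$a_1a_5\,a_6a_3\,a_4a_1\,a_2a_6\,a_0a_4\,a_5a_2\,a_3a_0=1 .$$
The octads $A_y$ and $A_{y'}$ are opposite exactly when $y-y'=\pm2$. For each of these seven pairs, the letters $a_y$ and $a_{y'}$ alternate in the word above. So the word equals $\lambda_E^7$, and $\lambda_E=1$.
\end{proof}

\begin{lemma} \label{lem4.2}
$(i)$ The points at distance at most $1$ from a quad of $\E_1$ span $V(\E_1)$.

$(ii)$ A bilinear form $\beta$ on $V(\E_1)$ with $\beta(x,y)=0$ for all points $y \in x^\perp$ is invariant under the translations of $\E_1$.
\end{lemma}
\begin{proof}
$(i)$ Say the quad is $Q=\langle e_1,e_2 \rangle$, and let $f=\sum f_\chi\omega^\chi$ vanish on the given points. We show that $f=0$. Since the set of these points is invariant under translation by $Q$, we may assume that $f$ involves only the six full words with given $(\chi_1,\chi_2)$. Any two of them agree in four of the last ten positions. Take three of them, and suppose that all three agree in $m$ of these positions. Counting agreeing pairs gives $12=10+2m$. So there is a position $i \geq 3$ where these three have one sign, and the other three then have the other sign. From $f(e_i)=f(-e_i)=0$ it follows that the coefficients of each triple have sum zero. Thus any three of the six coefficients have sum zero, and $f=0$.

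$(ii)$ Write $\beta(x,y)=\sum m_{\chi\psi}\,\omega^{\chi(x)+\psi(y)}$, with $\chi$ and $\psi$ full. Substituting $y=x+\epsilon e_i$ gives
$$\sum_{\chi+\psi=\eta} m_{\chi\psi}\,\omega^{\epsilon\psi_i}=0 \qquad \text{for all } \eta \in C, \ \epsilon \in \F_3, \ 1 \leq i \leq 12.$$
If $\eta$ is full, this sum has one term, which is therefore zero. If $\eta=\chi+\psi$ has weight 6, then $\chi$ and $\psi$ are the only full words equal to $-\eta$ on its support. So the sum has the two terms $m_{\chi\psi}$ and $m_{\psi\chi}$. Taking $\epsilon=0$, and then $\epsilon=1$ with $\chi_i \neq \psi_i$, shows that both vanish. Only the terms with $\psi=-\chi$ remain.
\end{proof}

\begin{proposition} \label{prop4.3}
If $\cS$ is $\E_1 \times \Ln$, $\E_2 \times \Ln$ or $\E_1 \otimes Q(5,2)$, then $R(\cS)$ is finite.
\end{proposition}
\begin{proof}
By Lemma \ref{lem2.1}, $R(\cS)$ becomes finite when we factor out the elements $\lambda_F$ for all hexes $F$. We factor them out in stages, with a finite kernel at each stage.

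The near octagon is partitioned into big copies of $E=\E_1$ or $\E_2$. Let $H$ be one of them, and let $z \notin H$. Then $z$ is within distance 2 of all points of $\pi(z)^\perp \cap H$. By Lemma \ref{lem4.1}, $r_z$ commutes with $\lambda_H$. So these $\lambda_H$ are central, and we factor them out. The points of each copy now generate an abelian group.

Take two copies $H$ and $H'$, and identify $H$ with $E$. For $v \in H$, let $a_v=r_v$ and let $b_v$ be the generator belonging to the neighbour of $v$ in $H'$. Put $A=\langle a_v \rangle$, $B=\langle b_v \rangle$ and $\mu(v,w)=[a_v,b_w]$. Then $\mu(v,w)=1$ for $w \in v^\perp$. A quad $Q$ of $H$ and its image in $H'$ lie in a hex $F$, and $\mu(v,w)=\lambda_F$ for all non-collinear $v,w \in Q$. We call this element $\mu_Q$. By (N3), every hex which is not a copy of $E$ arises in this way from some $H$, $H'$ and $Q$. We claim that
\begin{equation} \label{eq1}
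\mu_Q \text{ commutes with } a_x \text{ and } b_x \text{ whenever } d(x,Q) \leq 1 .
\end{equation}
For $x \in Q$ this is Lemma \ref{lem2.1}. Otherwise let $x \sim z \in Q$, and take $y \in Q \setminus z^\perp$. Then $a_x$ commutes with $a_y$ and $b_z$, and so with $\mu_Q=[a_y,b_z]$. The argument for $b_x$ is symmetric.

\smallskip {\em The case $\E_2 \times \Ln$.} Here $A$ and $B$ generate the whole group. The quad $Q$ corresponds to a sextet. The points within distance 1 of $Q$ are the octads meeting its tetrads evenly. They form a hyperplane, whose complement $X$ has 384 points. Each point at distance exactly 1 from $Q$ has a neighbour in $X$.

The set $X$ is connected. Indeed, hyperplane complements in $W(2)$ are connected, so points in different components of $X$ would be opposite. Let $X_0$ be a component and $y \in X \setminus X_0$. A line meeting $X_0$ has two points in $X_0$, and these are its two points opposite $y$. By (N2), $X_0=\Gamma_3(y)$. But $\Gamma_3(y)$ has 448 points.

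For $x \in X$, let $\Omega_x$ be the set of conjugates of $\mu_Q$ under the four-group $\langle a_x,b_x \rangle$. If $x \sim x'$ in $X$, then (\ref{eq1}) applies to $x*x'$, so $\Omega_x=\Omega_{x'}$. Hence $\Omega=\Omega_x$ does not depend on $x$, and it is invariant under $a_x$ and $b_x$ for all $x \in X$. If $d(y,Q)=1$, then $a_y$ and $b_y$ centralize $\mu_Q$ and some $\langle a_x,b_x \rangle$, so they centralize $\Omega$. The points outside $Q$ generate $\E_2$. So $\Omega$ is a full conjugacy class, of size at most 4. By Dietzmann's lemma, a finite normal set of elements of finite order generates a finite group. Hence the $\mu_Q$ have finite normal closure.

\smallskip {\em The case $\E_1 \times \Ln$.} By (\ref{eq1}) and Lemma \ref{lem4.2}$(i)$, each $\mu_Q$ is central in $\langle A,B \rangle$, which is the whole group.

\smallskip {\em The case $\E_1 \otimes Q(5,2)$.} Again each $\mu_Q$ is central in $\langle A,B \rangle$. We first show that every $\mu(v,w)$ is central in $\langle A,B \rangle$. Let $w \sim w'$ both be opposite $v$ in $H$. Then
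$$\mu(v,w')=[a_v,b_{w*w'}b_w]=\mu(v,w)\mu_Q$$
for the quad $Q$ through $v$ and $w*w'$. So, modulo the centre, $\mu(v,w)$ does not depend on $w \in \Gamma_3(v)$. It commutes with $a_w$, because $a_v$ and $b_w$ do. Hence it commutes with $a_u$ for all $u \in \Gamma_3(v)$, and with $A$ by (N2). Symmetrically, it commutes with $B$. It follows that $\mu$ is bilinear, with values in an elementary abelian 2-group. By Lemma \ref{lem4.2}$(ii)$, $\mu_Q$ is unchanged when $Q$ is replaced by a translate.

For $u \in H$, let $Y_u$ be the copy of $Q(5,2)$ through $u$. It contains the neighbour of $u$ in $H'$. A hex $F$ containing some $Y_u$ meets every copy of $\E_1$. So $\lambda_F$ has the form $\mu_Q$ for every choice of $H$ and $H'$, and it is central. Factor out these elements. If $u \sim v$ in $H$, then $Y_u \cup Y_v$ lies in such a hex, so the generators belonging to $Y_u$ and $Y_v$ now commute.

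Finally, let $Q$ be any quad of $H$ and let $u \in H$. In the translate of $Q$ through $u$, choose two non-collinear neighbours $v,w$ of $u$. Then $\mu_Q=[a_v,b_w]$ commutes with all generators belonging to $Y_u$. The $Y_u$ cover $\cS$, so $\mu_Q$ is central.
\end{proof}

\section{Near polygons of diameter at least 5} \label{sec5}

Propositions \ref{prop3.6} and \ref{prop4.3} prove Theorem \ref{theo1.1}(1), and Lemma \ref{lem2.1} gives finiteness in diameter at most 3.

\begin{proof}[\bf Proof of Theorem \ref{theo1.1}(2).]
Let $\cS \in \cK$ be a counterexample of smallest diameter $d \geq 5$. By Proposition \ref{prop3.3}, it is not in one of the five infinite families. So it is a product or a glueing of two members of $\cK$. By Proposition \ref{prop3.2}, it is $\cS_1 \times \Ln$ or $\cS_1 \otimes Q(5,2)$, with $\cS_1 \in \cK$ of diameter $d-1$. By Lemma \ref{lem2.2}, $R(\cS_1)$ is finite. So $d=5$, and $\cS_1$ is one of the three exceptional near octagons.

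If $\cS_1=E \times \Ln$ with $E \in \{\E_1,\E_2\}$, then (N4) shows that $\cS$ is
$$E \times (\Ln \times \Ln), \quad E \times Q(5,2) \quad \text{or} \quad E \otimes (Q(5,2) \times \Ln).$$
Each of these contradicts Proposition \ref{prop3.2}.

So $\cS_1=\E_1 \otimes Q(5,2)$. Proposition \ref{prop3.2} also excludes $\cS_1 \times \Ln = \E_1 \otimes (Q(5,2) \times \Ln)$. If $\cS$ is glued along a shift of $\cS_1$ which comes from the factor $Q(5,2)$, then $\cS=\E_1 \otimes (Q(5,2) \otimes Q(5,2))$, which is excluded too. By (N4), the shift therefore comes from $\E_1$, and it is not a power of the first glueing shift.

All quads of $\E_1$ are grids, so a shift of $\E_1$ is determined by the image of one point. Hence the shifts of $\E_1$ are the translations by $\pm e_i$. After renumbering, $\cS$ is the quotient of $\E_1 \times Q(5,2) \times Q(5,2)$ by the group generated by $(e_1,\tau_1,1)$ and $(e_2,1,\tau_2)$, for shifts $\tau_1$ and $\tau_2$. Choose full words with $\chi_1=\chi_2=\psi_1=1$ and $\psi_2=-1$. Put $f_1=-\chi-\psi$ and $f_2=-\chi+\psi$. Then $f_i(e_j)=\delta_{ij}$ for $i,j \leq 2$, and exactly one of $f_1,f_2$ is nonzero on each $e_j$. Therefore
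$$(p,u,v) \mapsto \big(\tau_1^{-f_1(p)}u,\ \tau_2^{-f_2(p)}v\big)$$
defines a surjective morphism $\cS \to Q(5,2) \times Q(5,2)$. By Proposition \ref{prop3.2}, $R(\cS)$ is infinite, a contradiction.
\end{proof}

\section{An amalgam for the unipotent group} \label{sec6}

We return to the group $G$ of Section \ref{sec1}, and refer to \cite[Chapter 8]{AB} for groups with root data. Let $W$ be the Weyl group, with generators $s_i$ and length function $\ell$. Let $\alpha_i$ be the simple roots and $U_\alpha$ the root groups. These have order 2, except for those of short roots, which have order 4. We write $x_i$ for the generator of $U_{\alpha_i}$ when $i$ is not short. Let $U$ be generated by the positive root groups. For a set $K$ of nodes, let $U_K$ be the corresponding group for the subdiagram $K$. The rank 2 subgroups have type $A_1 \times A_1$, $A_2(2)$ or ${}^2D_3(2)$, and in these the positive unipotent group is generated by its two simple root groups. It follows, by induction on the depth of a root, that $U$ and all $U_K$ are generated by their simple root groups.

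For $w \in W$, let $U_w$ be generated by the $U_\alpha$ with $\alpha>0$ and $w^{-1}\alpha<0$. By a theorem of Tits (\cite{T}, \cite[Theorem 8.85]{AB}), $U$ is the direct limit of the groups $U_w$ under the inclusions $U_w \leq U_{ws_i}$, where $\ell(ws_i)>\ell(w)$.

For the rest of this section, we assume the hypothesis of Theorem \ref{theo1.2}(2). A set of four nodes is then disconnected or has type $A_4$, $D_4$ or $B_4$. In the last case its group is of type ${}^2D_5(2)$. For such a set $K$, let $\widetilde U_K$ be the direct limit of the groups $U_{K'}$ with $K' \subsetneq K$. It maps onto $U_K$.

\begin{lemma} \label{lem6.1}
If $|K|=4$ and $K$ is not of type $D_4$, then $\widetilde U_K=U_K$.
\end{lemma}
\begin{proof}
If $K$ is disconnected, both groups are the direct product over the components. Otherwise, number the nodes $1,2,3,4$ along the path, with $4$ short in type $B_4$.

\smallskip {\em Type $A_4$.} The group $\widetilde U_K$ contains elementary matrices $x_{ij}$ for $1 \leq i<j \leq 5$, $(i,j) \neq (1,5)$. They satisfy the usual relations within each $U_{K'}$. In particular $[x_{13},x_{45}]=[x_{12},x_{35}]=1$. From $x_{14}=[x_{12},x_{24}]$ and $x_{25}=[x_{24},x_{45}]$ we get $[x_{14},x_{35}]=[x_{13},x_{25}]=1$. Put
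$$z=[x_{14},x_{45}], \qquad z'=[x_{13},x_{35}], \qquad z''=[x_{12},x_{25}].$$
Then $z'$ commutes with $x_{14}$, and $z''$ with $x_{13}$. Conjugating $x_{14}=[x_{13},x_{34}]$ by $x_{45}$ gives $x_{14}z=z'x_{14}$. Conjugating $x_{13}=[x_{12},x_{23}]$ by $x_{35}$ gives $x_{13}z'=z''x_{13}$. So $z=z'=z''$. Now $z$ commutes with $x_{12}$ and $x_{23}$, and $z''$ with $x_{34}$ and $x_{45}$. So $z$ is central, and $z^2=1$ because $x_{14}$ inverts it. Hence $\langle x_{12},x_{13},x_{14},z \rangle$ is normal and has order at most $2^4$. This gives $|\widetilde U_K| \leq 2^4|U_{\{2,3,4\}}|=|U_K|$.

\smallskip {\em Type $B_4$.} We have $U_{\{2,3,4\}}=E \rtimes U_{\{3,4\}}$, where $E=\F_2^6$ is the orthogonal space whose singular points and lines form $Q(5,2)$. The group $U_{\{3,4\}}$ fixes a line $m$ and is transitive on the lines disjoint from $m$, which we call {\em far}. One far line is $T=U_{\alpha_2}U_{\alpha_2+\alpha_3}$. A spread of symmetry through $m$ shows that the singular points off $m$ are connected by far lines, and that some grid consists of far lines.

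Put $r=x_1$, and $d_a=[r,a]$ for singular points $a \notin m$. In $U_{\{1,2,3\}}$, the elements $d_a$ with $a \in T$ are the involutions of a four-group centralized by $r$ and $T$. Since $U_{\{3,4\}}$ centralizes $r$, the same holds for every far line. The four far lines through $a$ span the hyperplane $a^\perp$ of $E$. So $a^\perp$ centralizes $d_a$, and every other element of $E$ conjugates $d_a$ to one element $d_a'$.

Conjugating the four-group of a far line $\{a,b,c\}$ by $E$ gives the four-groups with involutions
$$\{d_a,d_b',d_c'\}, \qquad \{d_a',d_b,d_c'\}, \qquad \{d_a',d_b',d_c\}.$$
So all six elements commute, and $d_ad_a'=(d_bd_c)(d_bd_c')=d_cd_c'$. By connectedness, $z=d_ad_a'$ does not depend on $a$. It commutes with $E$ and with every $d_a$.

If $b \in a^\perp$, then $d_a$ commutes with $r$ and $b$, and so with $d_b$. If $b \notin a^\perp$, then conjugating $[r,d_a]=1$ by $b$ gives
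$$1=[rd_b,d_az]=[r,z][d_b,d_a].$$
In a grid of far lines all the $d_a$ commute, as in Lemma \ref{lem2.1}$(i)$. Hence $[r,z]=1$, and $D=\langle r,z,d_a \rangle$ is elementary abelian. It is normal in $\widetilde U_K$. Modulo $\langle z \rangle$, the map $v \mapsto [r,v]$ is a homomorphism on $E$, so $|D| \leq 2^8$. This gives $|\widetilde U_K| \leq 2^8|U_{\{2,3,4\}}|=|U_K|$.
\end{proof}

\begin{lemma} \label{lem6.2}
Let $K=\{c,1,2,3\}$ have type $D_4$, with centre $c$. For $\{i,j,k\}=\{1,2,3\}$, put $y_i=[x_c,x_i]$ and $\rho_i=[y_i,y_i^{x_jx_k}] \in \widetilde U_K$. Any two of $\rho_1,\rho_2,\rho_3$ generate the kernel of $\widetilde U_K \to U_K$ as a normal subgroup.
\end{lemma}
\begin{proof}
The Chevalley relations show that the $\rho_i$ lie in the kernel. Identify $\langle x_1,x_2,x_3 \rangle$ with $\F_2^3$, and put $r_v=x_c^v$ and $\bar v=v+(1,1,1)$. The relations of the groups $U_{\{c,i,j\}}$ imply that $r_v$ and $r_{v'}$ commute unless $v'=\bar v$. So $\lambda_v=[r_v,r_{\bar v}]$ is inverted by $r_v$ and $r_{\bar v}$, and is centralized by the other six. We have
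$$\rho_1=[r_{000}r_{100},r_{011}r_{111}]=\lambda_{000}\lambda_{100}.$$
Impose $\rho_1=1$. Then $r_{000}$ both inverts and centralizes $\lambda_{000}$, so $\lambda_{000}^2=1$ and $\lambda_{000}=\lambda_{100}$. By conjugation, $\lambda_v=\lambda_{\bar v}=\lambda_{v+(1,0,0)}$ for all $v$. If also $\rho_2=1$, all $\lambda_v$ coincide. The $r_v$ then generate a group of order at most $2^9$, and the quotient has order at most $2^{12}=|U_K|$.
\end{proof}

We call a set $K$ of nodes {\em basic} if $|K| \leq 3$ or $K$ has type $D_4$.

\begin{proposition} \label{prop6.3}
The group $U$ is the direct limit of its subgroups $U_K$ with $K$ basic.
\end{proposition}
\begin{proof}
Suppose we are given compatible homomorphisms of these subgroups into a group $H$. We must extend them to $U$.

A {\em cell} is a coset $C=wW_K$ with $|K| \leq 4$. We call $K$ its type. We always take for $w$ the shortest element of $C$, and put $\ell(C)=\ell(w)$. Let $U(C)=U_v$, where $v$ is the longest element of $C$. It contains $U_u$ for all $u \in C$, and
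\begin{equation} \label{eq2}
U(C)=U_w \rtimes wU_Kw^{-1}.
\end{equation}
We construct homomorphisms $\varphi_C: U(C) \to H$ such that $\varphi_{C'}$ extends $\varphi_C$ whenever $C \subseteq C'$. By the theorem of Tits, this suffices.

We use induction on $n=\ell(C)$. For $n=0$, the maps are given or follow from Lemma \ref{lem6.1}. Let $n>0$. A {\em descent} of $w$ is a node $p$ with $\ell(ws_p)<\ell(w)$. It cannot lie in $K$. We carry out each of the following steps for all cells of length $n$ before starting the next.

\smallskip {\em Step 1: $|K| \leq 3$.} For a descent $p$ of $w$, the cell $wW_{K \cup \{p\}}$ has length less than $n$. Let $\varphi_C$ be the restriction of its homomorphism. This does not depend on $p$. Indeed, by (\ref{eq2}), $U(C)$ is generated by the groups $U(wW_{K'})$ with $K' \subseteq K$ and $|K'| \leq 1$. On such a group, the maps defined by two descents $p$ and $p'$ both agree with the map of the shorter cell $wW_{K' \cup \{p,p'\}}$.

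If $C \subseteq C'$ and $\ell(C')<n$, then the type of $C'$ contains a descent $p$ of $w$. So $wW_{K \cup \{p\}} \subseteq C'$, and the maps are compatible. Nested cells of length $n$ have the same shortest element, so their maps are compatible too.

\smallskip {\em Step 2: $|K|=4$, not of type $D_4$.} By (\ref{eq2}), the direct limit of the groups $U(wW_{K'})$ with $K' \subsetneq K$ is $U_w \rtimes \widetilde U_K$. The maps of Step 1 define a homomorphism $\widetilde\varphi$ on this group. By Lemma \ref{lem6.1} the group is $U(C)$, and we put $\varphi_C=\widetilde\varphi$.

\smallskip {\em Step 3: $K=\{c,1,2,3\}$ of type $D_4$.} We again have a homomorphism $\widetilde\varphi$ on $U_w \rtimes \widetilde U_K$. By Lemma \ref{lem6.2}, it suffices to show that it kills two of the $\rho_i$. Let $p$ be a descent of $w$. It is not adjacent to $c$, since $c$ has only three neighbours. It is adjacent to at most one of $1,2,3$, since there are no circuits of length 4. We show that $\widetilde\varphi(\rho_i)=1$ whenever $i$ is not adjacent to $p$.

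Let $\{i,j,k\}=\{1,2,3\}$. In $U(C)$, the letters $y_i,x_j,x_k$ of the word $\rho_i$ are the generators $g_c,g_j,g_k$ of the root groups for $ws_i\alpha_c$, $ws_i\alpha_j$, $ws_i\alpha_k$. Note that $g_m \in U_{ws_is_m}$ for $m \in \{c,j,k\}$. Consider the coset
$$Z=ws_iW_{\{c,j,k,p\}}.$$
It contains $ws_is_p=ws_ps_i$, so it is a cell of length at most $n$. Its type is not $D_4$. Hence $\varphi_Z$ is already defined. The three elements $g_m$ lie in $U(Z)$ and satisfy $[g_c,g_c^{g_jg_k}]=1$ there.

It remains to check that $\varphi_Z(g_m)=\widetilde\varphi(g_m)$. The cell $ws_iW_{\{m,p\}}$ has length at most $n$, and its group contains $g_m$. It lies both in $Z$ and in the cell $wW_{\{i,m,p\}}$, whose length is less than $n$. The latter also contains $wW_{\{i,m\}}$, the cell which defines $\widetilde\varphi(g_m)$. The compatibility already established gives the required equality.

\smallskip A cell of type of size 4 lies in no other cell, so Steps 2 and 3 need no further compatibility. This completes the induction.
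\end{proof}

\section{The isomorphism $R(\cG) \cong N$} \label{sec7}

We now drop the hypothesis on $\widehat\Pi$. We have $U=U_I \ltimes N$. Let $L$ be the standard Levi subgroup of type $I$. Let $P$ be the parabolic subgroup of $L$ of type $I \setminus J$ which contains the {\em negative} Borel subgroup. The points of $\cG$ are the cosets $gP$ with $g \in L$. Its lines are the $L$-translates of the sets $\{P,x_jP,s_jP\}$ with $j \in J$.

The group $P$ is generated by the torus, the $U_{-\alpha_i}$ with $i \in I$, and the $U_{\alpha_i}$ with $i \in I \setminus J$. All of these centralize $x_0$. So $\psi(gP)=gx_0g^{-1}$ is well defined. On the line $\{P,x_jP,s_jP\}$ it takes as values the three involutions of $U_{\alpha_0}U_{\alpha_0+\alpha_j}$. Hence $\psi$ defines an $L$-equivariant homomorphism $R(\cG) \to N$, which extends to
$$\pi: U_I \ltimes R(\cG) \to U .$$
The image of $\pi$ contains all simple root groups. So $\pi$ is onto, and $R(\cG)$ maps onto $N$.

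\begin{lemma} \label{lem7.1}
The group $U_I \ltimes R(\cG)$ is generated by $U_I$ and $r_P$.
\end{lemma}
\begin{proof}
By the Bruhat decomposition, every point has the form $uwP$ with $u \in U_I$ and $w \in W_I$. We show by induction on $\ell(w)$ that its generator lies in $\langle U_I,r_P \rangle$. This is clear for $w=1$. Otherwise we may assume that $w$ is shortest in $wW_{I \setminus J}$. Then $w=w's_j$, with $j \in J$ and $\ell(w')<\ell(w)$. The point $uwP$ lies on a line whose other points are $uw'P$ and $uw'x_jP$. Both lie in $U_Iw'P$, because $w'\alpha_j>0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{theo1.2}.]
We begin with (2). For each basic set $K$, we construct a homomorphism $U_K \to U_I \ltimes R(\cG)$ which is the identity on $U_{\alpha_i}$ for $i \in K \cap I$ and which maps $x_0$ to $r_P$ if $0 \in K$. For $K \subseteq I$, take the inclusion.

Suppose $0 \in K$. Then $U_K=U_{K \cap I} \ltimes N_K$, where $N_K=N \cap U_K$. Let $\cG_K$ be the subgeometry of $\cG$ given by the residue of type $K \cap I$ through the negative Borel subgroup. As above, $\psi$ gives an epimorphism $R(\cG_K) \to N_K$. According to the component of $K$ containing $0$, we have the following possibilities.
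\begin{center}
\begin{tabular}{l|l|c}
component and position of $0$ & $\cG_K$ & $|N_K|$ \\ \hline
$A_1$, $A_2$, $A_3$, end node & point, line, Fano plane & $2$, $2^2$, $2^3$ \\
$A_3$, middle node & grid & $2^4$ \\
$B_3$, long end node & $Q(5,2)$ & $2^6$ \\
$D_4$, end node & Klein quadric $Q^+(5,2)$ & $2^6$ \\
$D_4$, centre & $\Ln \times \Ln \times \Ln$ & $2^9$
\end{tabular}
\end{center}
In the first four rows, any two points are collinear or lie in a grid. So $R(\cG_K)$ is the universal embedding module, which has the order shown. In the last row, $R(\cG_K)$ is generated by eight points, and its commutator subgroup has order at most 2 by Lemma \ref{lem2.1}. Thus $R(\cG_K) \to N_K$ is always an isomorphism. Its inverse, followed by $R(\cG_K) \to R(\cG)$, is $U_{K \cap I}$-equivariant. This gives the required homomorphism on $U_K$.

These homomorphisms are compatible, since each $U_K$ is generated by simple root groups. By Proposition \ref{prop6.3}, they extend to a homomorphism $\theta: U \to U_I \ltimes R(\cG)$. The composite $\pi\theta$ fixes the simple root groups, so it is the identity. By Lemma \ref{lem7.1}, $\theta$ is onto. Hence $\pi$ is an isomorphism, and $R(\cG) \cong N$.

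As to (1), the epimorphism was constructed above. If $\widehat\Pi$ is not spherical, then $U$ is infinite while $U_I$ is finite. So $N$ and $R(\cG)$ are infinite. If $\widehat\Pi$ is spherical, then it satisfies the hypothesis of (2), and $R(\cG) \cong N$ is finite.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor1.3}.]
For a long root geometry, $\widehat\Pi$ is the extended Dynkin diagram. For the types listed, it satisfies the hypothesis of Theorem \ref{theo1.2}(2). Since $\F_2^*$ is trivial, $G=\mathbf{G}(\F_2[t,t^{-1}])$. Its parabolic subgroup of type $I$ is $\mathbf{G}(\F_2[t])$, and $N$ is the kernel of reduction modulo $t$.
\end{proof}

\end{document}
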